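\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}

\begin{document}

\title[Quantum Hall states denser than Laughlin's]{Quantum Hall states denser than Laughlin's and the $(k+1)$-equals ideal in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomials in $n$ points of $\CC^d$ that vanish when $k+1$ of the points coincide. For $d=1$, and for $d=2$ and $k=1$, theorems of Li--Li and Haiman say that determinants generate all such polynomials. In these dimensions Laughlin's wavefunction is the densest one with its order of vanishing. We show that both statements fail in higher dimensions. Laughlin's wavefunction of exponent $m\ge 20$ on $\PP^d$ is not the densest when $d\ge 6$. For large $d$ and $m$ it uses too much flux by a factor of order $d$, and we determine the least flux up to a factor of about $2$. For $d\geq 4$ and $n\ge 8k+1$ we give an explicit polynomial that vanishes on the $(k+1)$-equals arrangement and is not in the determinantal ideal. The freeness statement in Haiman's theorem fails for every $d\ge3$.
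\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far determinants account for the polynomials that vanish when particles cluster. On a line they account for a great deal. Li and Li~\cite{LiLi} proved that the ideal of the \emph{$(k+1)$-equals arrangement}, the locus in $\CC^n$ where some $k+1$ coordinates agree, is generated by products of $k$ Vandermonde determinants. Berkesch Zamaere, Griffeth, and Sam~\cite{BGS} studied this ideal as a module for the rational Cherednik algebra. They proved the clustering properties of Jack polynomials predicted in the theory of the fractional quantum Hall effect, and conjectured a minimal free resolution, which was later constructed in~\cite{BNS}. Both the physical and the algebraic questions make sense for points in $\CC^d$, and we show that their answers change as $d$ grows.

Let $p_1,\dots,p_n$ be variable points of $\CC^d$. A \emph{wavefunction of flux $Q$} is a polynomial of degree at most $Q$ in each $p_i$. Equivalently, it is a state of $n$ particles in the lowest Landau level on $\PP^d$ with $Q$ units of flux~\cite{KN}. At fixed $n$, a smaller flux means a denser state. When $n=\binom{r+d}{d}$, let $\Delta$ be the determinant obtained by evaluating the monomials of degree at most $r$ at $p_1,\dots,p_n$. \emph{Laughlin's wavefunction} $\Delta^m$ vanishes to order $m$ when two points coincide, and its flux is
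\[
mr\sim m\,(d!\,n)^{1/d}.
\]
It is the standard trial state in higher dimensions~\cite{ZH,KN}, and for $d\le 2$ no nonzero wavefunction of smaller flux vanishes to this order (Remark~\ref{rmk:low}). Our first main result produces wavefunctions by a different method.

\begin{theorem}\label{thm:exist}
Let $d,k,m,n$ be positive integers, and set
\[
\kappa:=\frac{(k+1)^{d+k+1}}{k^k}\binom{m+kd-1}{kd}.
\]
Suppose that $\binom{Q+d}{d}^k\ge\kappa\binom{n-1}{k}$ and $\binom{r+d}{d}\ge n$. Then there is a nonzero symmetric wavefunction of flux $Q+r$ that vanishes to order at least $m$ wherever $k+1$ of the points coincide. There is also a nonzero antisymmetric one.
\end{theorem}

For $k=1$ this is close to optimal. Write $Q_d(n,m)$ for the least flux of a nonzero symmetric wavefunction vanishing to order at least $m$ whenever two points coincide. The next result also holds with ``antisymmetric'' in place of ``symmetric.''

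\begin{corollary}\label{cor:laughlin}
For all $d$, $m$, and $n\ge2$,
\[
m\left\lfloor (n-1)^{1/d}\right\rfloor\ \le\ Q_d(n,m)\ \le\
\left(1+\left(2^{d+2}\tbinom{m+d-1}{d}\right)^{1/d}\right)(d!\,n)^{1/d}+2.
\]
If $d\ge6$ and $m\ge20$, then for all large $r$ the number $Q_d\bigl(\binom{r+d}{d},m\bigr)$ is smaller than the flux $mr$ of Laughlin's wavefunction.
\end{corollary}

Letting first $n$ and then $m$ tend to infinity, the limit points of $Q_d(n,m)/(mn^{1/d})$ lie between $1$ and $2\cdot4^{1/d}$. For Laughlin's wavefunction this ratio tends to $(d!)^{1/d}$, which exceeds $d/e$. Thus in this limit a given flux accommodates at least $d!/2^{d+2}$ times as many particles as Laughlin's wavefunction does. The situation resembles sphere packing, where a counting argument beats the cubic lattice in high dimensions.

We turn to ideals. Let $I_k$ be the ideal of all polynomials on $(\CC^d)^n$ that vanish whenever $k+1$ of the points coincide. Its symbolic power $I_k^{(m)}$ consists of those vanishing there to order at least $m$. Let $J_k\subseteq I_k$ be the ideal generated by products of $k$ determinants, as in Definition~\ref{def:J}. The theorem of Li and Li says that $J_k=I_k$ when $d=1$. For $d=2$, Haiman~\cite{Hai} proved the following in the course of his proof of the $n!$ conjecture:
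\begin{itemize}
\item[(a)] $J_1=I_1$;
\item[(b)] $I_1^m=I_1^{(m)}$ for all $m$;
\item[(c)] every $J_1^m$ is free over the polynomial ring in the last coordinates of $p_1,\dots,p_n$.
\end{itemize}
He derived these from his polygraph theorem, which he proposed should hold in every dimension~\cite[\S5.2]{Hai}. Lee~\cite{Lee} refuted a related expectation by showing that the principal component of the Hilbert scheme of nine points in $\CC^8$ is not Cohen--Macaulay. We show that each of (a), (b), and (c) fails. Our second main result concerns (a).

\begin{theorem}\label{thm:radical}
If $d\ge4$, $k\ge1$, and $n\ge8k+1$, then $J_k\ne I_k$. In particular, for $d\ge 4$ and $n\ge9$, the ideal of the locus in $(\CC^d)^n$ where two points coincide is not generated by alternating polynomials.
\end{theorem}

The smallest of our examples is a product of three $6\times6$ determinants, displayed in~\eqref{eq:F}.

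The failure of (b) follows from the proof of Theorem~\ref{thm:exist}. It is nearly as large as possible: since the components of the arrangement have codimension $kd$, a theorem of Ein, Lazarsfeld, and Smith~\cite{ELS} gives $I_k^{(kdt)}\subseteq I_k^t$ for all $t$.

\begin{corollary}\label{cor:symbolic}
Fix $d$, $k$, and a real number $\gamma$ with
\[
0<\gamma<\gamma_{k,d}:=\left(\frac{k!\,(kd)!}{(k+1)^{d+k+1}}\right)^{1/(kd)}.
\]
If $m$ is large, and $n$ is large in terms of $m$, then $I_k^{(m)}\not\subseteq I_k^t$ for every $t\ge m/\gamma$.
\end{corollary}

Here $\gamma_{1,d}>1$ for $d\ge6$, and $\gamma_{k,d}\sim kd/(e\,(k+1)^{1/k})$ as $d\to\infty$. Finally, (c) fails as soon as $d$ exceeds $2$.

\begin{theorem}\label{thm:free}
If $d\ge3$ and $n=4^d$, then some power of $J_1$ is not free over the polynomial ring in the last coordinates of $p_1,\dots,p_n$.
\end{theorem}

The proofs are elementary and hinge on ideas from other subjects. The dimension count behind Theorem~\ref{thm:exist} is an instance of the quantum Lov\'asz local lemma of Ambainis, Kempe, and Sattath~\cite{AKS}; see also~\cite{SMLM}. Comparing initial degrees to disprove a containment is the method of Bocci and Harbourne~\cite{BH}. For Theorem~\ref{thm:radical} we use that determinants obey the pigeonhole principle even on nonreduced schemes. The same observation underlies the work of Buczy\'nska and Buczy\'nski on catalecticant minors~\cite{BB}. We test against an algebra with Hilbert function $(1,4,3)$, of the kind shown to be nonsmoothable by Iarrobino and Emsalem~\cite{IE}. The triangular pattern of our three determinants is modeled on Strassen's equations~\cite{Str} and on the Pfaffian of Cartwright, Erman, Velasco, and Viray~\cite{CEVV}.

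Some cases remain open. We do not decide whether (a) or (b) holds for $d=3$, whether $J_k=I_k$ for $d\in\{2,3\}$ and $k\ge2$, or whether Laughlin's wavefunction is densest for $3\le d\le5$.

\subsection*{Outline.}
Section~\ref{sec:prelim} fixes notation and proves two lemmas on degrees. Section~\ref{sec:dense} contains the proofs of Theorem~\ref{thm:exist} and its corollaries. We prove Theorem~\ref{thm:radical} in Section~\ref{sec:radical} and Theorem~\ref{thm:free} in Section~\ref{sec:free}.

\section{The $(k+1)$-equals ideal}\label{sec:prelim}

\begin{notation}
Let $P:=\CC[x_1,\dots,x_d]$, with maximal ideal $\mm:=(x_1,\dots,x_d)$, and let $P_{\le Q}$ be the space of polynomials of degree at most $Q$. The coordinate ring of $(\CC^d)^n$ is $R:=P^{\otimes n}$, and the wavefunctions of flux $Q$ form the subspace $P_{\le Q}^{\otimes n}$. We write $[n]:=\{1,\dots,n\}$.
\end{notation}

\begin{definition}\label{def:J}
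For $S=\{i_1<\dots<i_s\}\subseteq[n]$ and $g_1,\dots,g_s\in P$, set
\[
\Delta_S(g_1,\dots,g_s):=\det\bigl(g_a(p_{i_b})\bigr)_{1\le a,b\le s},
\]
with $\Delta_\emptyset:=1$. The ideal $J_k\subseteq R$ is generated by all products $\Delta_{S_1}\cdots\Delta_{S_k}$, where $[n]=S_1\sqcup\dots\sqcup S_k$ and the entries of the determinants are arbitrary.
\end{definition}

If $k+1$ points coincide, then two of them are indexed by the same $S_j$. Hence $J_k\subseteq I_k$. The ideal $J_1$ is generated by the alternating polynomials.

Let $\alpha_k(n)$ be the minimum of $|b_1|+\dots+|b_n|$ over all sequences in $\ZZ_{\ge0}^d$ in which no vector occurs more than $k$ times. Here $|b|$ is the sum of the entries of $b$. In a minimizing sequence arranged by size, $|b_i|\sim(d!\,i/k)^{1/d}$. Therefore
\begin{equation}\label{eq:alpha}
\alpha_k(n)\sim\frac{d}{d+1}\,n\left(\frac{d!\,n}{k}\right)^{1/d}\qquad\text{as }n\to\infty.
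\end{equation}

\begin{lemma}\label{lem:initial}
Every nonzero element of $I_k^t$ has total degree at least $t\,\alpha_k(n)$.
\end{lemma}
\begin{proof}
The ideal $I_k$ is homogeneous, so it suffices to treat a nonzero homogeneous $f\in I_k$. Choose a monomial of $f$, and let $a_i\in\ZZ_{\ge0}^d$ be its exponent in $p_i$. Alon's Combinatorial Nullstellensatz~\cite{Alon} says that if a polynomial has a term $\prod z_j^{e_j}$ of top degree, then it does not vanish identically on any product of sets of sizes $e_j+1$. So there are $b_i\in\ZZ_{\ge0}^d$, with $b_i\le a_i$ entrywise, such that $f(b_1,\dots,b_n)\ne0$. No $k+1$ of the $b_i$ are equal, because $f\in I_k$. Thus $\deg f=\sum|a_i|\ge\sum|b_i|\ge\alpha_k(n)$.
\end{proof}

\begin{lemma}\label{lem:average}
If $I_k^{(m)}$ contains a nonzero wavefunction of flux $Q$, then it contains a nonzero polynomial of total degree at most $\frac{d}{d+1}nQ$.
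\end{lemma}
\begin{proof}
Homogenize with a variable $x_0$ for each point. The wavefunctions of flux $Q$ become the sections of $\mathcal O(Q,\dots,Q)$ on $(\PP^d)^n$. The order of vanishing along a diagonal may be computed on any open set meeting that diagonal. Hence the wavefunctions in $I_k^{(m)}$ form a $\mathrm{GL}_{d+1}$-stable subspace.

Take a weight vector in this subspace. Its degrees in $x_0,\dots,x_d$ add up to $nQ$. After permuting coordinates, its degree in $x_0$ is at least $nQ/(d+1)$. Now set $x_0=1$.
\end{proof}

\begin{remark}\label{rmk:low}
Let $d\le2$ and $n=\binom{r+d}{d}$, so that $\alpha_1(n)=\frac d{d+1}nr$. In these dimensions $I_1^{(m)}=I_1^m$. The two lemmas then show that a nonzero wavefunction in $I_1^{(m)}$ has flux at least $mr$, so Laughlin's wavefunction is densest.
\end{remark}

\section{Dense wavefunctions}\label{sec:dense}

We first construct a wavefunction with no symmetry requirement.

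\begin{proposition}\label{prop:count}
With $\kappa$ as in Theorem~\ref{thm:exist}, suppose that $\binom{Q+d}{d}^k\ge\kappa\binom{n-1}{k}$. Then $I_k^{(m)}$ contains a nonzero wavefunction of flux $Q$.
\end{proposition}
\begin{proof}
Put $H:=P_{\le Q}$ and $h:=\dim H=\binom{Q+d}{d}$. Let $V_j\subseteq H^{\otimes j}$ be the space of polynomials that vanish to order at least $m$ wherever $k+1$ of the $j$ points coincide. Set $v_j:=h^{-j}\dim V_j$, so that $v_j=1$ for $0\le j\le k$.

We begin by bounding $\epsilon:=1-v_{k+1}$. Given $f\in H^{\otimes(k+1)}$, expand $f(p,p+u_1,\dots,p+u_k)$ in the $kd$ coordinates of $u_1,\dots,u_k$. Then $f\in V_{k+1}$ if and only if the coefficients of the $\binom{m+kd-1}{kd}$ monomials of degree less than $m$ all vanish. Each coefficient is a polynomial in $p$ of degree at most $(k+1)Q$, and $\binom{(k+1)Q+d}{d}\le(k+1)^dh$. It follows that
\[
\epsilon\le(k+1)^d\binom{m+kd-1}{kd}h^{-k}.
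\]
By the hypothesis on $Q$,
\begin{equation}\label{eq:eps}
\binom{n-1}{k}\epsilon\le\frac{k^k}{(k+1)^{k+1}}.
\end{equation}

Now let $k<j\le n$. The space $V_j$ is cut out of $V_{j-1}\otimes H$ by one condition for each $k$-element subset $T\subseteq[j-1]$, namely vanishing to order $m$ where the points indexed by $T\cup\{j\}$ coincide. Fix $T$, and reorder the tensor factors so that $T\cup\{j\}$ comes last. Then
\[
V_{j-1}\otimes H\subseteq V_{j-1-k}\otimes H^{\otimes(k+1)}.
\]
In the space on the right, the condition for $T$ cuts out $V_{j-1-k}\otimes V_{k+1}$, which has codimension $\epsilon\,v_{j-1-k}h^j$. So the condition has at most this codimension in the space on the left. Summing over $T$ gives
\begin{equation}\label{eq:rec}
v_j\ge v_{j-1}-\binom{j-1}{k}\epsilon\,v_{j-1-k}.
\end{equation}

We claim that $v_j\ge\frac{k}{k+1}v_{j-1}$ for $1\le j\le n$. This is clear for $j\le k$. For larger $j$, induction gives $v_{j-1-k}\le\bigl(\frac{k+1}{k}\bigr)^kv_{j-1}$. By~\eqref{eq:eps}, the term subtracted in~\eqref{eq:rec} is then at most $v_{j-1}/(k+1)$. This proves the claim, and hence $v_n>0$.
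\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $f$ be the wavefunction from Proposition~\ref{prop:count}. Since $\dim P_{\le r}\ge n$, a general configuration $a=(a_1,\dots,a_n)$ imposes independent conditions on $P_{\le r}$. Choose such a configuration with $f(a)\ne0$. Choose $\ell_i\in P_{\le r}$ with $\ell_i(a_j)=\delta_{ij}$, and set $g:=\prod_i\ell_i(p_i)$.

Let $\chi$ be the trivial or the sign character of $S_n$. The polynomial
\[
\sum_{w\in S_n}\chi(w)\,w(fg)
\]
has the required symmetry, has flux $Q+r$, and lies in $I_k^{(m)}$. At the point $a$, only the identity permutation contributes, so its value there is $f(a)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laughlin}]
For $k=1$ we have $\kappa=2^{d+2}\binom{m+d-1}{d}$. Since $\binom{Q+d}{d}\ge Q^d/d!$, Theorem~\ref{thm:exist} applies with $Q=\lceil(d!\,\kappa n)^{1/d}\rceil$ and $r=\lceil(d!\,n)^{1/d}\rceil$. This gives the upper bound.

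For the lower bound, suppose that $I_1^{(m)}$ contains a nonzero wavefunction of flux $Q$. Fixing general $p_1,\dots,p_{n-1}$ gives a nonzero element of $P_{\le Q}$ that vanishes to order $m$ at these $n-1$ points. The existence of such an element is a closed condition on the points, so it holds for every choice of them. Choose them to include the grid $\{1,\dots,s\}^d$, where $s=\lfloor(n-1)^{1/d}\rfloor$. The multiplicities of a nonzero polynomial of degree at most $Q$ at the points of this grid add up to at most $Qs^{d-1}$~\cite{DKSS}. Hence $Q\ge ms$.

When $n=\binom{r+d}{d}$, we have $(d!\,n)^{1/d}\le r+d$. The last assertion therefore follows from the inequality
\[
2^{d+2}\binom{m+d-1}{d}<(m-1)^d\qquad\text{for }d\ge6,\ m\ge20.
\]
For $(d,m)=(6,20)$ it reads $45337600<47045881$. The ratio of the left side to the right side decreases with $m$. Passing from $d$ to $d+1$ multiplies this ratio by $\frac{2(m+d)}{(d+1)(m-1)}$, which is less than $1$ in the stated range.
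\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symbolic}]
Proposition~\ref{prop:count} applies with
\[
Q=\left\lceil(d!\,n)^{1/d}(\kappa/k!)^{1/(kd)}\right\rceil.
\]
As $m\to\infty$, we have $(\kappa/k!)^{1/(kd)}\sim m\,k^{-1/d}/\gamma_{k,d}$. Choose $\gamma'$ with $\gamma<\gamma'<\gamma_{k,d}$. For large $m$ it follows that
\[
Q\le\frac m{\gamma'}\left(\frac{d!\,n}{k}\right)^{1/d}+1.
\]
By Lemma~\ref{lem:average} and~\eqref{eq:alpha}, for large $n$ the ideal $I_k^{(m)}$ contains a nonzero polynomial of degree less than $(m/\gamma)\,\alpha_k(n)$. By Lemma~\ref{lem:initial}, this polynomial is not in $I_k^t$ for any $t\ge m/\gamma$.
\end{proof}

\section{An equation that is not determinantal}\label{sec:radical}

In this section $d\ge4$. We separate $I_k$ from $J_k$ by restricting both to a finite scheme.

\begin{notation}
Let $A$ be the quotient of $P$ by $\mm^3$, the variables $x_5,\dots,x_d$, and the quadrics
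\[
x_1^2-x_3^2,\quad x_2^2-x_4^2,\quad x_1x_2-x_3x_4,\quad x_1x_3,\quad x_1x_4,\quad x_2x_3,\quad x_2x_4.
\]
Set $q_1:=x_1^2$, $q_2:=x_2^2$, and $q_3:=x_1x_2$. Then $A$ is a local algebra of dimension $8$, with basis $1,x_1,x_2,x_3,x_4,q_1,q_2,q_3$.
\end{notation}

\begin{lemma}\label{lem:pigeon}
For all $g_1,\dots,g_9\in P$, the image of $\Delta_{[9]}(g_1,\dots,g_9)$ in $A^{\otimes9}$ is zero.
\end{lemma}
\begin{proof}
The image is an alternating multilinear function of the classes of $g_1,\dots,g_9$ in the $8$-dimensional space $A$.
\end{proof}

Divide $[9]$ into the triples $U_1=\{1,2,3\}$, $U_2=\{4,5,6\}$, and $U_3=\{7,8,9\}$, and read their subscripts modulo $3$. Define
\begin{equation}\label{eq:F}
F:=D_1D_2D_3,\qquad\text{where}\quad D_t:=\Delta_{U_t\cup U_{t+1}}(1,x_1,x_2,x_3,x_4,q_t).
\end{equation}
Any two of the nine indices occur together in some $D_t$. Thus $F$ vanishes whenever two of $p_1,\dots,p_9$ coincide.

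\begin{proposition}\label{prop:F}
The image of $F$ in $A^{\otimes9}$ is nonzero.
\end{proposition}
\begin{proof}
We show that the coefficient of the basis element $q_1^{\otimes3}\otimes q_2^{\otimes3}\otimes q_3^{\otimes3}$ is $\pm216$.

A term in the expansion of $F$ is given by choosing, for each $t$, a bijection from the six functions in $D_t$ to the six indices in $U_t\cup U_{t+1}$. An index in $U_t$ receives one function from $D_t$ and one from $D_{t-1}$. The term contributes only if, for each $t$ and each index in $U_t$, the product of these two functions has nonzero $q_t$-coefficient in $A$.

Consider a contributing term. The index that receives $q_t$ from $D_t$ must receive $1$ from its other determinant, because $\mm^3A=0$. Its product is then $q_t$, so this index lies in $U_t$. Hence each $U_t$ has exactly one index receiving $q_t$ and $1$. All the constant and quadratic entries are now used, so the other two indices of $U_t$ receive linear functions from both determinants.

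For $U_1$, the products available are $x_1\cdot x_1$ and $x_3\cdot x_3$. No function is used twice in one determinant, so each product occurs once. In the same way, the two remaining indices of $U_2$ receive $x_2\cdot x_2$ and $x_4\cdot x_4$. This leaves $x_1,x_3$ in $D_2$ and $x_2,x_4$ in $D_3$ for the two remaining indices of $U_3$. Since $x_1x_4=x_2x_3=0$ in $A$, they receive $x_1\cdot x_2$ and $x_3\cdot x_4$.

Conversely, every term of this form contributes $\pm1$. These terms are permuted simply transitively by the group $S_3\times S_3\times S_3$ that permutes the indices within each triple. A transposition in $U_t$ changes the signs of both $D_t$ and $D_{t-1}$. So all $6^3=216$ terms have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Put $N:=8k+1$. Define an algebra homomorphism $\varphi\colon R\to A^{\otimes N}$ by using the quotient map $P\to A$ on the first $N$ tensor factors, and by evaluating at $p_j=(j,0,\dots,0)$ for $j>N$.

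We first check that $\varphi(J_k)=0$. If $[n]=S_1\sqcup\dots\sqcup S_k$, then some $S_j$ contains a set $S'$ of nine indices from $[N]$. Laplace expansion writes $\Delta_{S_j}$ as a sum of multiples of determinants $\Delta_{S'}$. These map to zero by Lemma~\ref{lem:pigeon}.

Next, divide $[N]$ into $T_1=[9]$ and sets $T_2,\dots,T_k$ of size $8$. Set
\[
G:=F\cdot\prod_{a=2}^k\Delta_{T_a}(1,x_1,x_2,x_3,x_4,q_1,q_2,q_3)\cdot\prod_{\substack{1\le i<j\le n\\ j>N}}\bigl(x_1(p_i)-x_1(p_j)\bigr).
\]
Suppose that $k+1$ of the points coincide. If one of them has index greater than $N$, then the last product vanishes. Otherwise two of them are indexed by the same $T_a$, and the corresponding factor vanishes. Hence $G\in I_k$.

The image of the last product under $\varphi$ has nonzero constant term, so it is a unit in the local algebra $A^{\otimes N}$. The other factors involve disjoint sets of tensor factors. Each has nonzero image: this holds for $F$ by Proposition~\ref{prop:F}, and for $\Delta_{T_a}$ because its entries form a basis of $A$. Therefore $\varphi(G)\ne0$, and $G\notin J_k$.
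\end{proof}

\begin{remark}
The polynomial $F$ vanishes on $\Gamma^9$ for every reduced scheme $\Gamma\subset\CC^d$ of length $8$, and hence for every flat limit of such schemes. So Proposition~\ref{prop:F} also shows that $A$ is not smoothable. Every subscheme of $\CC^d$ of length at most $7$ is smoothable, as is every subscheme of length $8$ when $d\le3$~\cite{CEVV}. Thus a smaller test scheme cannot improve the bound $n\ge9$, and no test scheme of length $8$ reaches $d=3$.
\end{remark}

\section{Failure of freeness}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $B:=\CC[x_d(p_1),\dots,x_d(p_n)]$, and let
\[
X:=\operatorname{Proj}\bigoplus_{m\ge0}J_1^m
\]
be the blowup of $(\CC^d)^n$ along $J_1$. It is a variety of dimension $dn$. If every $J_1^m$ were free over $B$, then $X\to\operatorname{Spec}B$ would be flat, and its nonempty fibers would have dimension $(d-1)n$. We will show that the fiber of $X$ over the origin of $(\CC^d)^n$ already has larger dimension.

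Choose $D$ so large that $J_1$ is generated by determinants with entries in $P_{\le D}$, and that the Hilbert scheme of $n$ points in $\CC^d$ embeds in the Grassmannian of $n$-dimensional quotients of $P_{\le D}$. For distinct points $p_1,\dots,p_n$, these determinants are the Pl\"ucker coordinates of the evaluation map $P_{\le D}\to\CC^n$. So $X$ is the closure, in the product of $(\CC^d)^n$ with the Grassmannian, of the graph of the map sending a configuration of distinct points to its coordinate ring.

Let $\Omega$ be the set of tuples $f=(f_1,\dots,f_d)$ of polynomials whose terms have degrees between $4$ and $3d$, and whose quartic parts have no common zero other than the origin. It is an open subset of a vector space. For $f\in\Omega$, the local algebra $A_f:=P_\mm/(f)$ has dimension $4^d=n$ and is annihilated by $\mm^{3d+1}$. Hence $f\mapsto A_f$ is a morphism from $\Omega$ to the Hilbert scheme.

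The germ $f\colon(\CC^d,0)\to(\CC^d,0)$ is finite and flat of degree $n$. Its fibers over regular values near $0$ consist of $n$ distinct points, and they converge to $\operatorname{Spec}A_f$. Thus $(0,A_f)\in X$ for every $f\in\Omega$.

Finally, take $f=(x_1^4,\dots,x_d^4)$. The tangent space to the Hilbert scheme at $A_f$ is $\operatorname{Hom}_P((f),A_f)\cong A_f^{\oplus d}$. Up to sign, the differential of our morphism sends $(g_1,\dots,g_d)$ to the tuple of classes of the $g_a$ in $A_f$. Its image is $(\mm^4A_f)^{\oplus d}$. The fiber of $X$ over the origin therefore has dimension at least
\[
d\cdot\dim\mm^4A_f=d\left(4^d-\binom{d+3}{3}\right).
\]
This exceeds $(d-1)4^d$ if and only if $4^d>d\binom{d+3}{3}$. For $d=3$ the inequality reads $64>60$. Passing from $d$ to $d+1$ multiplies its right side by $(d+4)/d<4$, so it holds for all $d\ge3$.
\end{proof}

\end{document}
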